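\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$^\prime$}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mm}{\mathcal M}
\newcommand{\nn}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\pp}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of weak mixing\\ for area preserving flows on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a smooth area-preserving flow on a compact, connected, orientable
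surface, with a finite non-empty set of fixed points and with analytic saddles.
We give a short proof of the weak mixing theorem of Kanigowski, Okunev and
Zelada for such flows. Van der Corput's lemma replaces induced interval
exchanges and Rokhlin towers, and Puiseux's theorem replaces Hironaka's. The
proof excludes non-zero eigenvalues on every quasi-minimal component, including
the non-ergodic ones.
\end{abstract}

\tableofcontents

\section{Introduction}

An area-preserving flow on a compact, connected, orientable surface $\mm$ slows
down near its saddles. Neighboring trajectories are delayed by different
amounts, and the resulting shear is the source of the mixing properties of the
flow. Whether it produces mixing depends on the saddles. Kochergin,
\cite{Koch}, obtained mixing from certain degenerate saddles, and Sinai and
Khanin, \cite{KS}, from a non-degenerate saddle with a homoclinic loop. In
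contrast, Ulcigrai, \cite{Ulc1}, proved that a typical minimal flow with
non-degenerate saddles is not mixing.

Weak mixing is more robust. Fr\k{a}czek and Lema\'nczyk, \cite{FL1},
constructed weakly mixing, non-mixing flows in every genus at least two, and
Ulcigrai, \cite{Ulc}, proved weak mixing for typical minimal flows with
non-degenerate saddles. Recently Kanigowski, Okunev and Zelada, \cite{KOZ},
removed all Diophantine conditions and allowed arbitrary analytic saddles. Our
purpose is to give a simpler proof of their theorem.

A \emph{saddle} is a fixed point which is not a local extremum of the local
Hamiltonian. We call it \emph{analytic} if the local Hamiltonian is real
analytic in some $C^\infty$ coordinates around it.\footnote{In \cite{KOZ} these
coordinates must also preserve area. We do not need this, so by the Morse lemma
every non-degenerate saddle of a $C^\infty$ flow is analytic in our sense.}

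\begin{thmA}
Let $(\phi_t)$ be a $C^\infty$ area-preserving flow on $\mm$ whose set of fixed
points is finite and non-empty and whose saddles are analytic. Let $\nn$ be any
quasi-minimal component. Then $(\phi_t)$ has no non-zero eigenvalue in
$L^2(\nn)$.

In particular, the flow is weakly mixing on $\nn$ whenever it is ergodic there.
In all cases $\nn$ is, up to a null set, a finite union of invariant sets on
each of which the flow is weakly mixing.
\end{thmA}

\noindent As in \cite{KOZ}, this is deduced from a statement about special
flows over interval exchange transformations (IETs).

\begin{thmAp}
Let $T$ be a right-continuous IET of $[0,1)$, let $\A_f\subset(0,1)$ be finite
and non-empty, and put $\rho(x)=\dist(x,\A_f)$. Let $f$ be a roof function of
class $C^2$ on $(0,1)\setminus\A_f$. Assume that
\begin{enumerate}
\item[(i)] $\A_f$ contains the discontinuities of $T$;
\item[(ii)] for some $B,C>0$,
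\begin{equation}\label{e:growth}
f''\geq C\rho^{-2}-B\qquad\text{on }(0,1)\setminus\A_f .
\end{equation}
\end{enumerate}
If $T$ has no periodic points, then the special flow $T^f$ has no non-zero
eigenvalue. Consequently, $T^f$ is weakly mixing if and only if $T$ is ergodic.
\end{thmAp}

\begin{remark}
Theorem A of \cite{KOZ} asserts weak mixing on $\nn$ without mentioning
ergodicity. It is derived there from the last sentence of Theorem A$^\prime$,
which gives weak mixing in the ergodic case. A quasi-minimal component need not
be ergodic (Remark~\ref{r:nonergodic}). The assertion must therefore be read
either with ergodicity as a hypothesis, or as the absence of non-zero
eigenvalues. Theorem A above contains both readings.
\end{remark}

\paragraph{Outline of the proof of Theorem A.}
Sections \ref{s:rep} and \ref{s:analytic} reduce Theorem A to Theorem
A$^\prime$. We use a \emph{closed} transversal, so that every discontinuity of
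the return map comes from a saddle. The return time $f$ is the density of the
area measure projected to the transversal along the flow. It can therefore be
computed with a partition of unity, and there is no need to follow trajectories
along chains of separatrices. Puiseux's theorem reduces each local contribution
to the case of a Hamiltonian $u^av^b$. In that case the density satisfies an
Euler differential equation, which yields \eqref{e:growth}. We do not need, and
do not recover, the convergent expansions of passage times found in \cite{KOZ}.

Sections \ref{s:convex} and \ref{s:proof} prove Theorem A$^\prime$. Cut $[0,1)$
at the singularities of the Birkhoff sum $S_nf$. On most of the resulting
intervals $J$ we have $(S_nf)''\geq \frac C2|J|^{-2}$, so the average of
$e^{isS_nf}$ over $J$ is $O(|s|^{-1/2})$. An eigenfunction with eigenvalue $s$
gives $\psi$ with $\psi\circ T^n=e^{isS_nf}\psi$. The intervals $J$ form a fine
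partition, \emph{and so do the intervals $T^nJ$}. Hence both $\psi$ and
$\psi\circ T^n$ are nearly constant on most $J$. This bounds $|s|$, which is
impossible for $s\ne0$ because the multiples of $s$ are eigenvalues too. We
never need $T^nJ$ to come back close to $J$, and this is why inducing can be
avoided.

No result of \cite{KOZ} is used, but several ideas come from there: the
reduction to \eqref{e:growth}, its derivation from a leading term obtained in
monomial coordinates, and the lower bound of order $|J|^{-2}$ as the
obstruction to eigenfunctions. Testing high powers of an eigenfunction against
an oscillatory integral is a standard method over rigid or partially rigid
bases; see \cite[Proposition 2.1 and Theorem 3.2]{FL2} and \cite{ILM,FL1,Ulc}.
Our contribution to this part is to run that method without rigidity, on the
whole partition, by means of Theorem~\ref{t:convex}.

\section{Background on interval exchange transformations}

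A right-continuous IET is a bijection $T$ of $[0,1)$ which is a translation on
each of finitely many intervals $[a,b)$ partitioning $[0,1)$. It preserves
Lebesgue measure, written $|\cdot|$. It is \emph{aperiodic} if it has no
periodic points. By right continuity, a periodic point is the left endpoint of
an interval of points with the same period. Hence ergodic IETs are aperiodic.

A roof function is a positive integrable function $f$. The special flow $T^f$
moves the points of $\{(x,t):0\le t<f(x)\}$ upwards with unit speed, with
$(x,f(x))$ identified with $(Tx,0)$. Its eigenfunctions with eigenvalue
$s\in\R$ are the functions $e^{ist}\psi(x)$, where
\begin{equation}\label{e:eigen}
\psi\circ T=e^{isf}\psi\qquad\text{almost everywhere.}
\end{equation}
In particular, the invariant sets of $T^f$ correspond to those of $T$. We write
$S_ng=\sum_{k=0}^{n-1}g\circ T^k$.

Let $T$, $\A_f$ and $\rho$ be as in Theorem A$^\prime$. Denote by $\pp_n$ the
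finite set of connected components of
$(0,1)\setminus\bigcup_{k=0}^{n-1}T^{-k}\A_f$. The following facts are
classical (cf.\ \cite[Chapter 5]{CFS}).

\begin{lemma}\label{l:partition}
Let $J\in\pp_n$.
\begin{enumerate}
\item[(a)] $T^k$ is a translation on $J$ for $0\le k\le n$.
\item[(b)] If the left endpoint of $J$ is not $0$, then $\rho\le|J|$ on $T^kJ$
for some $0\le k<n$.
\item[(c)] If $T$ is aperiodic, then $\max_{J\in\pp_n}|J|\to0$ as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $k<n$, the set $T^kJ$ is an open interval missing $\A_f$. This
gives (a). In (b), the left endpoint $x$ of $J$ satisfies $T^kx\in\A_f$ for
some $k<n$, and $T^kx$ is the left endpoint of $T^kJ$ by right continuity.

If (c) fails, some open interval $I$ misses $\bigcup_{k\ge0}T^{-k}\A_f$. By
Poincar\'e recurrence, $T^qI$ meets $I$ for some $q\geq1$. The map $T^q$ is a
translation on each of the intervals $T^{jq}I$, $j\geq0$. Consecutive ones
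overlap, so all these translations are by the same number $\delta$. Then
$I+j\delta\subset[0,1)$ for all $j\ge0$. Thus $\delta=0$ and $I$ consists of
periodic points.
\end{proof}

\section{Background on smooth area preserving flows}\label{s:flows}

Let $X$ be the vector field of $(\phi_t)$, let $\omega$ be the invariant area
form, and let $\mu$ be the corresponding measure. The form
$\eta=\omega(X,\cdot)$ is closed and invariant, and $\eta(X)=0$. Its local
primitives $H$ are the \emph{local Hamiltonians}. Any curve $\sigma$
transversal to the flow can be parametrized so that $\sigma^*\eta=dx$, and then
\begin{equation}\label{e:box}
\Phi(x,t)=\phi_t(\sigma(x))\qquad\text{satisfies}\qquad
\Phi^*\eta=dx,\quad\Phi^*\omega=dt\wedge dx .
\end{equation}
In particular, $\Phi$ is a local diffeomorphism, and return maps to $\sigma$
are locally translations in the parameter $x$.

A non-constant trajectory is a \emph{stable} (\emph{unstable})
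\emph{separatrix} if it tends to a fixed point as $t\to+\infty$
($t\to-\infty$). In this section and the next we assume that there are finitely
many fixed points and separatrices. Lemma~\ref{l:separatrices} verifies this
for the flows of Theorem A. The surface then splits into finitely many periodic
and quasi-minimal components, see \cite{NZ}. We use only the following defining
properties of a \emph{quasi-minimal component} $\nn$: it is closed and
invariant, it has non-empty interior, and each forward or backward
semi-trajectory in $\nn$ either tends to a fixed point or is dense in $\nn$.

Thus $\nn$ contains no non-constant periodic trajectory. The separatrices have
zero area, so some point of $\intt\nn$ has a dense forward semi-trajectory. An
isolated fixed point which is a local extremum of $H$ is a strict extremum, so
it has arbitrarily small invariant neighborhoods. Hence all fixed points in
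$\nn$, and all fixed points approached by separatrices, are saddles.

\begin{remark}\label{r:nonergodic}
There is a holomorphic $1$-form $\alpha$ on a surface of genus two whose
vertical flow has no saddle connections, hence is minimal, but is not ergodic
for the flat area. This is Veech's example, see \cite[Section 3]{MT}. Take a
real analytic area form $\omega$ and define $X$ by
$\omega(X,\cdot)=\operatorname{Re}\alpha$. The flow of $X$ is analytic and
preserves $\omega$. Its fixed points are the zeros of $\alpha$, and its other
trajectories are the vertical leaves. Since $\omega$ and the flat area have the
same null sets, the whole surface is a non-ergodic quasi-minimal component.
\end{remark}

\section{Special flow representation over a closed transversal}\label{s:rep}

\begin{theorem}\label{t:rep}
Suppose that $(\phi_t)$ has a fixed point, and let $\nn$ be a quasi-minimal
component. After multiplying $\omega$ by a constant, one can find an embedded
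closed transversal $\Gamma\cong\R/\Z$ in $\nn$, with $\eta|_\Gamma=dx$, such
that the following holds.
\begin{enumerate}
\item The first return time $f:\Gamma\to(0,\infty]$ is continuous, the set
$\A=\{f=\infty\}$ is finite and non-empty, and $f$ is smooth off $\A$.
\item The first return map extends to an aperiodic right-continuous IET $T$ of
$[0,1)$ whose discontinuities lie in $\A$.
\item The map $\Phi(x,t)=\phi_t(x)$ is an area-preserving diffeomorphism from
$\{(x,t):x\in\Gamma,\ 0<t<f(x)\}$ onto an open set $\Omega\subset\nn$.
\item Let $K=\nn\setminus(\Omega\cup\Gamma)$. Every $z\in\nn$ has a
neighborhood $U$ with $K\cap U\subset\{H=H(z)\}$. Moreover $\mu(K)=0$, so the
flow on $\nn$ is isomorphic to $T^f$.
\end{enumerate}
\end{theorem}

\begin{proof}
The construction of $\Gamma$ is the classical one (cf.\ \cite{NZ}). Take a
transversal arc $\sigma:[-r,r]\to\intt\nn$ with $\sigma^*\eta=dx$ such that
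$\sigma(0)$ has a dense forward semi-trajectory. Let $\sigma(\ell)$ be its
first return to the open arc; then $\ell\ne0$. Decreasing $r$ slightly, we make
this the first return to the closed arc. Dividing $\omega$ by $\ell$ and
reparametrizing, we get $\ell=1<r$. For a small $\delta>0$ and $|x|\le\delta$,
the point $\sigma(x)$ first returns to the arc at $\sigma(x+1)$, after a time
$\tau(x)$ which is smooth in $x$. Choose a smooth
$\kappa:[0,\delta]\to[0,1]$ equal to $1$ near $0$ and to $0$ near $\delta$, and
put
\[
\gamma(x)=\phi_{\kappa(x)\tau(x)}(\sigma(x))\quad(0\le x\le\delta),
\qquad \gamma(x)=\sigma(x)\quad(\delta\le x\le1).
\]
Near $0$ we have $\gamma(x)=\sigma(x+1)$, so $\gamma$ closes up smoothly. It is
injective on $(0,1]$, because the open trajectory segments from $\sigma(x)$ to
$\sigma(x+1)$ miss the arc and each other. By \eqref{e:box},
$\gamma^*\eta=dx$. Let $\Gamma$ be this closed curve. The sets
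$\Phi(\Gamma\times(-1,0))$ and $\Phi(\Gamma\times(0,1))$ are open, so every
dense semi-trajectory in $\nn$ meets $\Gamma$ at a non-zero time.

\emph{Property 1.} Since $\Gamma$ is a compact transversal, $f$ is bounded away
from zero and lower semicontinuous. Since $\Gamma$ has no endpoints, the
implicit function theorem then shows that $f$ is continuous, and smooth where
it is finite. A point of $\A$ is the last point of $\Gamma$ on a stable
separatrix, so $\A$ is finite. If $\A$ were empty, the open set
$\Phi(\Gamma\times\R)$ would equal the compact set
$\Phi(\Gamma\times[0,\max f])$. It would then be all of $\mm$, leaving no room
for a fixed point.

\emph{Property 2.} The return map is injective and is a rotation on each arc of
$\Gamma\setminus\A$. Its right-continuous extension $T$ is therefore a
bijection of $\Gamma$. Place the origin of $\Gamma$ at a point of $T\A$. Then
$T$ omits the value $0$ on $\Gamma\setminus\A$, so it is an IET of $[0,1)$ with
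discontinuities in $\A$. An interval of periodic points would contain a point
whose orbit avoids $\A$, and this would give a periodic trajectory in $\nn$. So
$T$ is aperiodic.

\emph{Property 3.} The map $\Phi$ is injective on the given open set, since $x$
is the most recent visit of $\Phi(x,t)$ to $\Gamma$. Now apply \eqref{e:box}.

\emph{Property 4.} The backward semi-trajectory of a point of $K$ misses
$\Gamma$. So the point is fixed, or it lies on an unstable separatrix before
the first visit of that separatrix to $\Gamma$. If there is no such visit, the
separatrix is also stable. Thus $K$ is covered by the fixed points and finitely
many compact paths, each the closure of a piece of a separatrix. This gives
$\mu(K)=0$. Local Hamiltonians are locally constant along each path. Hence
$H=H(z)$ on an open set of parameters containing those mapped to $z$, and the
rest of the path is compact and misses $z$.
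\end{proof}

\section{Analytic singularities and the roof function}\label{s:analytic}

\subsection{Results}

In this section $(\phi_t)$ satisfies the assumptions of Theorem A. We prove two
statements, the first of which makes Theorem~\ref{t:rep} applicable.

\begin{lemma}\label{l:separatrices}
The flow has finitely many separatrices.
\end{lemma}

\begin{theorem}\label{t:roof}
The roof function of Theorem~\ref{t:rep} satisfies \eqref{e:growth} with
$\A_f=\A\cap(0,1)$.
\end{theorem}

\noindent Here $\A_f\neq\emptyset$, because an aperiodic IET has a
discontinuity. Lemma~\ref{l:separatrices} is proved in
Section~\ref{s:puiseux}, and Theorem~\ref{t:roof} in Section~\ref{s:roof}.

\subsection{Puiseux's theorem and its corollaries}\label{s:puiseux}

Call a real analytic germ $G$ at the origin of $\R^2$ \emph{split} if
\begin{equation}\label{e:split}
G(x,y)=e(x,y)\,x^a\prod_{j=1}^m\bigl(y-\zeta_j(x)\bigr),
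\qquad a,m\geq0,\quad a+m\geq1 .
\end{equation}
Here $e$ is real analytic with $e(0,0)\ne0$, and the $\zeta_j$ are convergent
complex power series with $\zeta_j(0)=0$, not necessarily distinct, which are
permuted by conjugation of the coefficients. Analyticity is used only through
the following textbook result.

\begin{theorem}[Weierstrass preparation and Puiseux's theorem,
{\cite[Chapter 2]{Wall}}]\label{t:puiseux}
Let $H\not\equiv0$ be a real analytic germ with $H(0,0)=0$. Then $H(x^N,y)$ and
$H(-x^N,y)$ are split for some integer $N\geq1$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{l:separatrices}]
Apply Theorem~\ref{t:puiseux} at a saddle, normalized so that $H=0$ there. A
series $\zeta_j$ with a non-real coefficient is non-real for all small $x>0$.
So in a punctured neighborhood of the saddle, $\{H=0\}$ consists of finitely
many arcs: the graphs given by the real $\zeta_j$ in the two half-planes, and
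possibly the two halves of the $y$-axis. Each arc lies in a single trajectory,
and every separatrix tending to the saddle meets one of them.
\end{proof}

Let $H$ be a smooth function on an open subset $U$ of a surface. A
\emph{monomial piece} for $H$ is a signed measure $\pi_*(g\,du\,dv|_Q)$, where
$Q=(0,\delta)^2$, $g\in C_c^\infty((-\delta,\delta)^2)$, and
$\pi:(-\delta,\delta)^2\to U$ is a smooth map such that
\[
H\circ\pi=\pm u^av^b\qquad\text{for some integers }a,b\ge0,\quad a+b\geq1 .
\]
We make two observations.
\begin{enumerate}
\item[(M1)] A smooth map $\sigma$ sends monomial pieces for $H\circ\sigma$ to
monomial pieces for $H$.
\item[(M2)] Suppose that $H=e\,u^av^b$ in some coordinates, with $e$ smooth,
$e(0,0)\ne0$ and $a+b\ge1$. Then a smooth density supported close to the origin
and restricted to a coordinate quadrant is a monomial piece. Indeed, if for
instance $a\geq1$, replace $u$ by $|e|^{1/a}u$ and reflect the coordinates as
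needed.
\end{enumerate}
The proof of the next lemma is the classical blowing-up procedure for plane
curves (cf.\ \cite[Chapter 3]{Wall}), which is very short for split germs.

\begin{lemma}\label{l:pieces}
Let $H\not\equiv 0$ be real analytic on a disc centered at the origin, with
$H(0,0)=0$. If $\chi$ is smooth and supported close enough to the origin, then
$\chi\,dx\,dy$ is a finite sum of monomial pieces for $H$.
\end{lemma}

\begin{proof}
Parametrize the two half-planes by $(\pm x^N,y)$, $x>0$; the Jacobian factor
$Nx^{N-1}$ is smooth. By Theorem~\ref{t:puiseux} and (M1), it suffices to prove
the assertion for a split germ $G$ and the measure $\chi\,dx\,dy|_{x>0}$. We
use induction on the largest order of vanishing $k$ of a non-zero difference
$\zeta_i-\zeta_j$ in \eqref{e:split}, with $k=0$ if there is no such
difference.

If $k=0$, all the $\zeta_j$ equal one real series $\zeta$ (take $\zeta=0$ if
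$m=0$). Then (M2) applies in the coordinates $(x,y-\zeta(x))$.

Let $k\geq1$. In polar coordinates our measure has a smooth density on the
half-strip $r>0$, $|\theta|<\pi/2$, and is supported close to the compact
segment $\{0\}\times[-\pi/2,\pi/2]$. By (M1) and a partition of unity, it is
enough to treat smooth densities supported close to one point $(0,\theta_0)$ of
this segment.

\emph{Case 1: $\theta_0=\pm\pi/2$.} Use the coordinates $u=\pm r\sin\theta$,
$v=\pm\cot\theta$. The half-strip is locally $\{u,v>0\}$, and
$(x,y)=(uv,\pm u)$. Each factor $y-\zeta_j(x)$ is $u$ times an analytic
function equal to $\pm1$ at the origin. So (M2) applies, with the monomial
$u^{a+m}v^a$.

\emph{Case 2: $|\theta_0|<\pi/2$.} Put $c=\tan\theta_0$ and use the coordinates
$u=r\cos\theta$, $v=\tan\theta-c$. The half-strip is locally $\{u>0\}$, and
$(x,y)=(u,u(c+v))$. Thus
\[
y-\zeta_j(x)=u\bigl(v-\tilde\zeta_j(u)\bigr),\qquad
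\tilde\zeta_j(u)=\zeta_j(u)/u-c .
\]
Absorbing into $e$ the factors with $\tilde\zeta_j(0)\ne0$, we see that $G$ is
split in $(u,v)$. Since $\tilde\zeta_i-\tilde\zeta_j=(\zeta_i-\zeta_j)/u$, the
number $k$ has decreased, and the induction hypothesis applies.
\end{proof}

\subsection{The monomial case}

Put $D=h\frac{d}{dh}$. Call a smooth real function $R$, defined for small
$h>0$, \emph{negligible} if there is $\eps>0$ such that $D^jR=O(h^\eps)$ as
$h\to0$ for every $j\geq0$.

\begin{definition}
A function is \emph{tame} if, for small $h>0$, it is the sum of a negligible
function and a finite real linear combination of functions
$h^\alpha|\ln h|^k$, where $\alpha\in\R$ and $k\geq0$ is an integer.
\end{definition}

\noindent Tame functions form a vector space which contains the functions
smooth at $h=0$. Expansions of this kind for integrals over level sets are
classical, \cite{Jean,AGV}, and so is the use of the operators $D-\beta$ to
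detect them, cf.\ \cite{Mel}. We prove what we need.

\begin{lemma}\label{l:tame}
\leavevmode
\begin{enumerate}
\item[(a)] If $F$ is smooth and $(D-\beta)F$ is tame for some $\beta\in\R$,
then $F$ is tame.
\item[(b)] If $F$ is tame and $F(h)\to+\infty$ as $h\to0$, then
$\liminf_{h\to0}h^2F''(h)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The operator $D-\beta$ maps the span of the functions $h^\alpha|\ln h|^k$
onto itself, and its kernel is spanned by $h^\beta$. So it suffices to find a
negligible solution of $(D-\beta)R_1=R$ when $R$ is negligible. Decreasing the
exponent $\eps$ of $R$, assume that $\eps\ne\beta$. Take
\[
R_1(h)=h^\beta\int_{h_0}^ht^{-\beta-1}R(t)\,dt,
\]
with $h_0=0$ if $\beta<\eps$, and with a small $h_0>0$ otherwise. Then
$R_1=O(h^\eps)$, and $DR_1=\beta R_1+R$ gives the same bound for every
$D^jR_1$.

(b) Let $ch^\alpha|\ln h|^k$ be the dominant term of $F$. Then $c>0$, and
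either $\alpha<0$, or $\alpha=0$ and $k\geq1$. The function $h^2F''=(D^2-D)F$
is asymptotic to $c\alpha(\alpha-1)h^\alpha|\ln h|^k$ in the first case and to
$ck|\ln h|^{k-1}$ in the second.
\end{proof}

\begin{lemma}\label{l:monomial}
Let $g\in C_c^\infty(\R^2)$, and let $a,b\geq0$ be integers with $a+b\geq1$.
The image of $g\,du\,dv|_{u,v>0}$ under $(u,v)\mapsto u^av^b$ has a density
$I_g(h)$ which is smooth on $(0,\infty)$, vanishes for large $h$, and is tame.
\end{lemma}

\begin{proof}
We may assume that $a\geq1$. Changing the variable $u$ to $h=u^av^b$ gives
\[
I_g(h)=\frac1{ah}\int_0^\infty u\,g(u,v)\,dv,\qquad u=(hv^{-b})^{1/a}.
\]
The integrand is bounded and vanishes for large $v$, so $I_g=O(1/h)$. On the
integrand $D$ acts as $\frac1au\partial_u$ and produces an integrand of the
same form. We may therefore differentiate under the integral, and we obtain
\begin{equation}\label{e:euler}
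I_{u\partial_ug}=(aD+a-1)I_g,\qquad\text{and symmetrically}\quad
I_{v\partial_vg}=(bD+b-1)I_g\quad\text{if }b\geq1.
\end{equation}
In particular, $D^jI_g=O(1/h)$ for all $j$ and all $g$. Now combine
\eqref{e:euler} with the identity
\[
\prod_{0\le j<2a}(u\partial_u-j)\prod_{0\le j<2b}(v\partial_v-j)\,g
=(u^av^b)^2\,\tilde g,\qquad \tilde g=\partial_u^{2a}\partial_v^{2b}g .
\]
The result is $P(D)I_g=h^2I_{\tilde g}$, where $P$ is a non-zero polynomial
whose roots are all real. The right-hand side is negligible, with $\eps=1$.
Applying Lemma~\ref{l:tame}(a) once for each linear factor of $P$ shows that
$I_g$ is tame.
\end{proof}

\subsection{The roof function near its singularities}\label{s:roof}

\begin{proof}[Proof of Theorem~\ref{t:roof}]
Define $p:\Omega\to\Gamma$ by $p(\phi_t(x))=x$ for $0<t<f(x)$. By
Theorem~\ref{t:rep} and \eqref{e:box},
\begin{equation}\label{e:projection}
p^*dx=\eta,\qquad p_*(\mu|_\Omega)=f\,dx .
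\end{equation}

Fix $z\in\nn$ and normalize the local Hamiltonian by $H(z)=0$. Take a small
neighborhood $U$ of $z$ with $K\cap U\subset\{H=0\}$, disjoint from $\Gamma$ if
$z\notin\Gamma$. For smooth $\chi$ supported close enough to $z$, the measure
$\chi\mu$ is a finite sum of monomial pieces for $H|_U$. If $z$ is fixed, it is
a saddle and this is Lemma~\ref{l:pieces}. Otherwise, use the four quadrants of
coordinates $(u,v)$ with $v=H$, chosen so that $\Gamma\cap U=\{u=0\}$ if
$z\in\Gamma$. In both cases the sets $\pi(Q)$ miss $\Gamma$. They also miss
$K$, since $H\circ\pi\neq0$ on $Q$.

As $\nn$ is compact, a partition of unity now expresses $\mu$, in a
neighborhood of $\nn$, as a finite sum of such pieces. Each $\pi(Q)$ is
connected and misses $\partial\Omega\subset K\cup\Gamma$, so it is either
contained in $\Omega$ or disjoint from it. Thus $\mu|_\Omega$ is the sum of the
pieces with $\pi(Q)\subset\Omega$. For each of them \eqref{e:projection} gives
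$d(p\circ\pi)=d(H\circ\pi)$ on $Q$, that is,
\[
p\circ\pi=c\pm u^av^b \pmod 1
\]
for a constant $c$. Extend the densities of Lemma~\ref{l:monomial} by zero to
$h\le0$. The second identity in \eqref{e:projection} becomes
\[
f(x)=\sum_{\text{pieces}}\ \sum_{n\in\Z}I_g\bigl(\pm(x+n-c)\bigr),
\]
where $a,b,c,g$ and the sign depend on the piece. Only finitely many terms are
non-zero on a bounded interval. The equality holds almost everywhere, and hence
by continuity outside a finite subset of $\Gamma$.

Let $x_*\in\A$, and substitute $x=x_*+h$ or $x=x_*-h$ with $h>0$ small. Each
term becomes $I_g(h)$, or zero, or a function smooth at $h=0$. So
$f(x_*\pm h)$ is tame. It tends to $+\infty$ by Theorem~\ref{t:rep}, and
Lemma~\ref{l:tame}(b) gives $f''(x_*\pm h)\geq Ch^{-2}$ for small $h$. One
constant $C>0$ serves all points of the finite set $\A$, and $f''$ is bounded
outside any neighborhood of $\A$. Hence $f''\geq C\dist_\Gamma(\cdot,\A)^{-2}-B$
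for some $B>0$. Since $\dist_\Gamma(\cdot,\A)\le\rho$, this proves
\eqref{e:growth}.
\end{proof}

\section{Convexity of Birkhoff sums}\label{s:convex}

Let $T$ and $f$ be as in Theorem A$^\prime$, with $T$ aperiodic. Call
$J\in\pp_n$ \emph{good} if
\[
(S_nf)''\geq\frac{C}{2|J|^2}\qquad\text{on }J .
\]

\begin{theorem}\label{t:convex}
The total length of the good intervals of $\pp_n$ tends to $1$ as $n\to\infty$.
\end{theorem}

The only obstacle is the constant $B$ in \eqref{e:growth}, which contributes
$-Bn$ to $(S_nf)''$. The next lemma allows the ergodic theorem to absorb it.
For $y\in(0,1)$ outside the countable set $\bigcup_{k\ge0}T^{-k}\A_f$, let
$J_n(y)$ be the interval of $\pp_n$ containing $y$. These intervals shrink to
$y$ by Lemma~\ref{l:partition}(c), so Lemma~\ref{l:partition}(b) applies to
$J_n(y)$ for all large $n$.

\begin{lemma}\label{l:infinite}
If $Z$ is a $T$-invariant set of positive measure, then
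$\int_Z\rho^{-2}\,dx=\infty$.
\end{lemma}

\begin{proof}
Choose $y$ as above to be a density point of $Z$. For large $n$, the set $Z$
fills at least half of $J=J_n(y)$. By invariance it fills at least half of an
interval $T^kJ$ on which $\rho\le|J|$. Hence
$\int_Z\rho^{-2}\,dx\geq1/(2|J_n(y)|)$, which tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:convex}]
Let $\mathcal I$ be the $\sigma$-algebra of invariant sets, and fix $\eps>0$.
Once $|J_n(y)|\le\eps$, Lemma~\ref{l:partition}(a) gives
$\rho(T^kx)\le\rho(T^ky)+\eps$ for all $x\in J_n(y)$ and $k<n$. By Birkhoff's
theorem, for almost every $y$,
\[
\liminf_{n\to\infty}\ \inf_{J_n(y)}\frac1nS_n(\rho^{-2})
\ \geq\ \mathbb E\bigl((\rho+\eps)^{-2}\mid\mathcal I\bigr)(y).
\]
As $\eps$ decreases to $0$ along a sequence, the right-hand side increases to
$\mathbb E(\rho^{-2}\mid\mathcal I)(y)$, which is infinite almost everywhere by
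Lemma~\ref{l:infinite}. So for almost every $y$ and all large $n$ we have
$Bn\le\frac C2S_n(\rho^{-2})$ on $J_n(y)$. By \eqref{e:growth} and
Lemma~\ref{l:partition}(b),
\[
(S_nf)''\geq CS_n(\rho^{-2})-Bn\geq\frac C2S_n(\rho^{-2})
\geq\frac{C}{2|J_n(y)|^2}\qquad\text{on }J_n(y).
\]
Thus almost every point lies in a good interval of $\pp_n$ for all large $n$,
and the theorem follows.
\end{proof}

\section{Proofs of Theorems \texorpdfstring{A$^\prime$}{A'} and A}
\label{s:proof}

We use van der Corput's lemma, \cite[Lemma 4.4]{Tit}: if $F$ is a real $C^2$
function on a bounded interval $J$ and $|F''|\geq\lambda>0$ there,
then\footnote{The set $\{|F'|<\sqrt\lambda\}$ is an interval of length at most
$2/\sqrt\lambda$. On each of the at most two remaining intervals $1/F'$ is
monotone, and integration by parts bounds the integral by $3/\sqrt\lambda$.}
\begin{equation}\label{e:vdc}
\Bigl|\int_Je^{iF}\,dx\Bigr|\le\frac8{\sqrt\lambda}.
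\end{equation}

\begin{proof}[Proof of Theorem A$^\prime$]
Let $T$ be aperiodic, and let $\psi$ be a measurable solution of
\eqref{e:eigen} with $s\ne0$. We must show that $Z=\{\psi\neq0\}$ is null. As
$|\psi|$ is invariant, we may divide by it and assume that $|\psi|=1$ on $Z$.
Iterating \eqref{e:eigen} gives, for every $n$,
\[
|Z|=\int_0^1e^{isS_nf}\,\psi\cdot\overline{\psi\circ T^n}\,dx .
\]
Fix $\eps>0$ and a continuous function $w$ on $[0,1]$ with $|w|\le1$ and
$\|w-\psi\|_{L^1}<\eps$. Replacing $\psi$ by $w$ changes the integral by at
most $2\eps$. By Lemma~\ref{l:partition}(a) and (c), for large $n$ the function
$w\cdot\overline{w\circ T^n}$ is, on each $J\in\pp_n$, within $\eps$ of a
constant of modulus at most $1$. Therefore
\[
|Z|\le3\eps+\sum_{J\in\pp_n}\Bigl|\int_Je^{isS_nf}\,dx\Bigr| .
\]
By \eqref{e:vdc}, a good interval contributes at most $8|J|\sqrt{2/(C|s|)}$. By
Theorem~\ref{t:convex}, the total contribution of the other intervals tends to
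zero. Letting $n\to\infty$ and then $\eps\to0$, we get
\[
|Z|\le8\sqrt{\frac2{C|s|}} .
\]
For every integer $m\geq1$, the function $\psi^m$ solves \eqref{e:eigen} with
$ms$ in place of $s$ and has the same set $Z$. Letting $m\to\infty$ gives
$|Z|=0$.

Finally, a flow is weakly mixing exactly when it is ergodic and has no non-zero
eigenvalue. The last assertion of the theorem follows, since $T^f$ is ergodic
if and only if $T$ is, and ergodic IETs are aperiodic.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{l:separatrices} and Theorems \ref{t:rep} and \ref{t:roof}, the
flow on $\nn$ is isomorphic to a special flow over an aperiodic IET which
satisfies (i) and (ii). By Theorem A$^\prime$ it has no non-zero eigenvalue. An
eigenfunction on an invariant subset extends by zero to $\nn$, so the flow is
weakly mixing on every invariant set of positive area on which it is ergodic.
For an aperiodic IET, the number of disjoint invariant sets of positive measure
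is bounded in terms of the number of exchanged intervals,
\cite[Chapter 5, \S2]{CFS}. Hence finitely many ergodic invariant sets cover
$\nn$ up to a null set.
\end{proof}

\end{document}
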